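\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RD}{{\mathbb{R}_\mathbf{D}}}
\newcommand{\RC}{{\mathbb{R}_\mathbf{C}}}
\newcommand{\sm}[1]{\Sigma{(#1).}}
\newcommand{\dpt}[1]{\Pi{(#1).}}
\newcommand{\trunc}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\SL}{\operatorname{locator}}
\newcommand{\apart}{\mathrel{\#}}

\title{Signed digits from locators via rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

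\begin{document}
\maketitle

\begin{abstract}
  Booij proved, without countable choice, that a locator for a Dedekind
  real, a signed-digit representation of it, and a rational Cauchy
  sequence converging to it can each be constructed from the others.
  We give a shorter proof.  On disjoint intervals the answers of a
  locator are necessarily monotone, so along a fixed grid they switch
  exactly once.  The switching point rounds the real, and the digits
  are differences of roundings.  The proof needs no enumeration of the
  rationals, no preliminary computation of bounds, and no recursion on
  intervals or digits.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Given rationals $q<r$, a Dedekind real $x$ satisfies $q<x$ or $x<r$.  A
\emph{locator} for $x$ is a function that picks a true alternative for
each such pair.  The main theorem of Booij~\cite[Theorems~3.9.5
and~3.9.7]{booij} is that locators and signed-digit representations are
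interdefinable, and hence that a locator exists for $x$ exactly when
$x$ is a Cauchy real.  The difficulty lies in passing from a locator to
digits.  The bounds of a Dedekind real merely exist, and the digits
have to be produced as data, without choosing bounds.

Booij's proof has four stages.  A search through an enumeration of $\Q$
computes bounds for $x$.  A one-dimensional Sperner lemma, applied to a
subdivision of these bounds, makes them tight.  Tight bounds give an
integer part.  Finally the digits are found recursively, each by
subdividing the interval left by its predecessors.  An earlier argument
of The Univalent Foundations Program~\cite[Lemma~11.4.1]{hottbook}
repeatedly trisects an interval around $x$.  Its output depends on the
initial interval, so on its own it shows only that a Cauchy sequence
exists, and it gives no digits.

\medskip

We replace the four stages by one observation.  Query the locator on
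the middle thirds $(j+\frac13,\,j+\frac23)$ for $j:\Z$.  These
intervals are disjoint, so the answers cannot help being monotone, and
there is exactly one integer $k$ at which they switch.  Being unique,
$k$ can be computed from the mere existence of bounds, and it satisfies
$\abs{x-k}<\frac23$.  Rescaling the grid gives an integer $k_i$ within
$\frac23$ of $10^ix$ for each $i$ separately, and the numbers
$k_{i+1}-10k_i$ are signed digits for $x$.

Obtaining digits from sufficiently accurate integer approximations is
an old idea.  It underlies the canonical number-generators of
Heyting~\cite{heyting}, which start from a Cauchy sequence.  Lubarsky
and Richman~\cite{lubarsky:richman} show without choice that the reals
with signed-bit representations are the limits of regular rational
sequences.  They also select an integer near $nx$ for each $n$ using
countable choice for subsets of $\{0,1\}$.  Reading an approximation
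off a change in the locator's answers is the idea
of~\cite[Lemma~3.6.2]{booij}.  What we add is that on a fixed grid this
change is unique, so that a single finite scan removes the truncation
and yields the approximations from which all the digits are read off.

\medskip

Section~\ref{sec:prelim} fixes the setting.  The whole proof of the
main theorem consists of Lemma~\ref{lem:round} and
Theorem~\ref{thm:main}.  As by-products, we recover Booij's theorem on
Dedekind cut structure in Section~\ref{sec:cuts} and the exact
intermediate value theorem in Section~\ref{sec:analysis}.  No result
of~\cite{booij} is used.

\section{Preliminaries}
\label{sec:prelim}

Our setting is that of~\cite{booij}: Martin-L\"of type theory with
propositional truncation, function extensionality and propositional
extensionality.  Neither excluded middle nor any choice axiom is
assumed.

\subsection{Propositions}

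A type is a \emph{proposition} if any two of its elements are equal.
The truncation $\trunc{X}$ is a proposition with a map
$X\to\trunc{X}$, and every map from $X$ to a proposition $P$ yields a
map $\trunc{X}\to P$.  The word ``exists'' signals a truncation, while
``find'', ``construct'' and ``have'' refer to untruncated data.  Thus,
when constructing an element of a proposition, we may assume to have
anything that exists.

\subsection{Dedekind reals}

We write $\RD$ for the Dedekind reals, that is, the pairs of predicates
$q<x$ and $x<r$ on $\Q$ that are bounded, rounded, transitive and
located.  They form an Archimedean ordered field containing $\Q$, in
which every Cauchy sequence with a modulus has a
limit~\cite[Section~11.2]{hottbook}.  Boundedness is a truncated
statement: there \emph{exist} rationals $q<x<r$.  The order on $\Q$ is
decidable.

As in~\cite{booij}, a \emph{Cauchy sequence} $s:\N\to\Q$ comes with a
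modulus, which is a map $M:\Q_+\to\N$ such that
$\abs{s_m-s_n}<\varepsilon$ whenever $m,n\geq M(\varepsilon)$.  Its
limit $x$ then satisfies $\abs{x-s_{M(\varepsilon)}}\leq\varepsilon$.
The \emph{Cauchy reals} $\RC$ are the quotient of these sequences by
the relation that their difference tends to $0$.  Taking limits embeds
$\RC$ in $\RD$.

\section{Locators}
\label{sec:locators}

\subsection{Definition}

\begin{definition}
  A \emph{locator} for $x:\RD$ is an element of the type
  \[
    \SL(x)\coloneqq\dpt{q,r:\Q}\;q<r\to(q<x)+(x<r).
  \]
\end{definition}

\begin{definition}
  A \emph{signed-digit representation} of $x:\RD$ consists of $k:\Z$
  and a sequence of integers $a_i$ with $\abs{a_i}\leq9$ such that
  $x=k+\sum_{i=0}^\infty a_i\,10^{-i-1}$.
\end{definition}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
  Given a locator for $x:\RD$ and an integer $n\geq1$, we can find
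  $k:\Z$ with $\abs{nx-k}<\frac23$.
\end{lemma}
\begin{proof}
  For $j:\Z$, evaluate the locator at $(j+\frac13)/n<(j+\frac23)/n$.
  Call $j$ \emph{low} if the value is in the left summand, and
  \emph{high} if it is in the right summand.  These are complementary
  decidable propositions, and
  \begin{equation}\label{eq:lowhigh}
    j\text{ low}\;\Rightarrow\;j+\tfrac13<nx,
    \qquad\qquad
    j\text{ high}\;\Rightarrow\;nx<j+\tfrac23.
  \end{equation}
  If $k-1$ is low and $k$ is high, then $k-\frac23<nx<k+\frac23$.  So
  it suffices to construct an element of
  \[
    K\coloneqq\sm{k:\Z}\;(k-1\text{ is low})\times(k\text{ is high}).
  \]

  If $i$ is low and $j$ is high, then $i\leq j$ by~\eqref{eq:lowhigh},
  and $i\neq j$, so $i<j$.  For $k$ and $k'$ in $K$ this gives $k-1<k'$
  and $k'-1<k$, whence $k=k'$.  Thus $K$ is a proposition.

  We may therefore assume to have $m:\N$ with $-m<nx<m$.
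  By~\eqref{eq:lowhigh}, $-m-1$ is not high and $m$ is not low.  The
  first high integer in the finite list $-m,\ldots,m$ gives an element
  of $K$.
\end{proof}

We write $[x]_n$ for the integer so constructed.  It depends on the
locator, which we leave implicit, but not on the bound $m$.

\subsection{Calculating digits}

\begin{theorem}[Booij]\label{thm:main}
  For $x:\RD$, each of the following can be constructed from any other:
  \begin{enumerate}
  \item a locator for $x$;
  \item a signed-digit representation of $x$;
  \item a Cauchy sequence of rationals with limit $x$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  $1\to2$.  Put $k_i\coloneqq[x]_{10^i}$ and
  $a_i\coloneqq k_{i+1}-10k_i$.  Then
  \[
    \abs{a_i}\leq\abs{k_{i+1}-10^{i+1}x}+10\abs{10^ix-k_i}
    <\tfrac23+\tfrac{20}3<9.
  \]
  The sum $k_0+\sum_{i<n}a_i10^{-i-1}$ telescopes to $k_n10^{-n}$,
  which is within $10^{-n}$ of $x$.  So $k_0$ and $(a_i)$ represent
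  $x$.

  $2\to3$.  The partial sums $s_n\coloneqq k+\sum_{i<n}a_i10^{-i-1}$
  converge to $x$, and $\abs{s_m-s_n}<10^{-n}$ for $m\geq n$.  Hence
  $M(\varepsilon)\coloneqq\lceil1/\varepsilon\rceil$ is a modulus.

  $3\to1$.  Given $q<r$, put $s\coloneqq s_{M((r-q)/3)}$, so that
  $\abs{x-s}<\frac{r-q}2$.  Compare the rationals $s$ and
  $\frac{q+r}2$.  If $s\geq\frac{q+r}2$ then $q<x$, and otherwise
  $x<r$.
\end{proof}

\begin{example}
  The roundings need not be coordinated.  For $x=\pi$, the integers
  $3$, $32$, $314$, $3142$ are within $\frac23$ of $\pi$, $10\pi$,
  $100\pi$, $1000\pi$.  They give the integer part $3$ and the digits
  $2,-6,2$, where the second digit repairs the overshoot of the first.
\end{example}

\begin{corollary}[Booij]\label{cor:char}
  For $x:\RD$, the following propositions are equivalent:
  \begin{enumerate}
  \item there exists a locator for $x$;
  \item there exists a signed-digit representation of $x$;
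  \item there exists a Cauchy sequence of rationals with limit $x$;
  \item $x$ is in the image of the embedding $\RC\to\RD$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Truncating Theorem~\ref{thm:main} gives the equivalence of the first
  three.  The last two are equivalent because the quotient map from
  Cauchy sequences to $\RC$ is surjective.
\end{proof}

\begin{remark}
  The same proof handles any base $\beta\geq2$ with digits
  $-d,\ldots,d$, provided $\beta/2\leq d<\beta$.  Put
  $c\coloneqq\frac{d+1}{\beta+1}$, so that $\frac12<c<1$, and replace
  $\frac13$ and $\frac23$ by $1-c$ and $c$ in Lemma~\ref{lem:round}.
  The resulting digits $k_{i+1}-\beta k_i$ are less than
  $(\beta+1)c=d+1$ in absolute value.  This covers signed bits, and
  shows that in base ten the digits $-5,\ldots,5$ suffice.
\end{remark}

\subsection{Dedekind cut structure}
\label{sec:cuts}

The main theorem is now proved.  The two remaining results use one
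further standard fact~\cite[Exercise~3.19]{hottbook}: if there exists a
natural number satisfying a decidable predicate, then we can find the
least one.  Indeed, the type of least witnesses is a proposition, and a
finite scan below any witness inhabits it.

Booij~\cite[Theorem~3.10.4]{booij} shows that a locator turns all the
defining properties of a cut into structure.  Apart from locatedness,
the only clauses containing a truncation are boundedness and the
openness half of roundedness, so this amounts to the following.

\begin{corollary}[Booij]
  Given a locator for $x:\RD$, we can find rational lower and upper
  bounds for $x$.  Given also a rational $q<x$, we can find a rational
  $q'$ with $q<q'<x$, and symmetrically above $x$.
\end{corollary}
\begin{proof}
  For each $n\geq1$ we have $([x]_n-1)/n<x<([x]_n+1)/n$, and $n=1$
  gives bounds.  If $q<x$, there exists $n$ with $n(x-q)>2$, and it
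  satisfies the decidable condition $nq<[x]_n-1$.  Take the least
  $n\geq1$ satisfying this condition and put $q'\coloneqq([x]_n-1)/n$.
  The upper case is symmetric.
\end{proof}

\section{Some constructive analysis with rounding}
\label{sec:analysis}

We illustrate the use of roundings on the exact intermediate value
theorem of~\cite[Theorem~4.3.5]{booij}.  The method of trisection, with
a search for each new point, is the one used there.  Roundings make it
unnecessary to construct locators for algebraic operations or for
limits of real sequences first.

\subsection{Preliminaries}

\begin{definition}
  A function $f:\RD\to\RD$ \emph{lifts to locators} if it comes with an
  element of $\dpt{x:\RD}\,\SL(x)\to\SL(f(x))$.  It is \emph{locally
  nonzero} if for all $u<v$ there exists $z$ with $u<z<v$ and
  $f(z)\apart0$, meaning $f(z)<0$ or $f(z)>0$.
\end{definition}

Functions that are locally nonconstant in the sense of~\cite{booij} are
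in particular locally nonzero.

\subsection{The intermediate value theorem}

\begin{theorem}[Booij]
  Let $f:\RD\to\RD$ be pointwise continuous and locally nonzero, and
  let it lift to locators.  Given reals $a<b$ with locators such that
  $f(a)\leq0\leq f(b)$, we can find a root of $f$ in $[a,b]$ together
  with a locator for it.
\end{theorem}
\begin{proof}
  Every rational $s$ has a locator, by Theorem~\ref{thm:main} applied
  to a constant sequence, and hence so does $f(s)$.  Define a
  \emph{bracket} to be a pair of reals $u<v$, equipped with locators,
  with $f(u)\leq0\leq f(v)$.  Given a bracket, consider the following
  decidable condition on $s:\Q$ and $n\geq1$:
  \begin{equation}\label{eq:test}
    2[u]_n+[v]_n+2\;\leq\;3ns\;\leq\;[u]_n+2[v]_n-2
    \qquad\text{and}\qquad [f(s)]_n\neq0.
  \end{equation}
  By Lemma~\ref{lem:round}, it implies that
  $\frac{2u+v}3<s<\frac{u+2v}3$ and that $f(s)$ is apart from $0$, with
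  the sign of $[f(s)]_n$.  Since $f$ is locally nonzero and continuous
  and $\Q$ is dense, there exists a rational $s$ in this open middle
  third with $f(s)\apart0$.  It satisfies~\eqref{eq:test} for all large
  $n$, because $[y]_n/n\to y$ for every $y$ with a locator.  So we can
  find the first pair $(s,n)$ satisfying~\eqref{eq:test} in a fixed
  enumeration.  Replace $u$ by $s$ if $[f(s)]_n<0$, and replace $v$ by
  $s$ otherwise.  This defines a function from brackets to brackets
  that multiplies lengths by at most $\frac23$.

  Iterating from $(a,b)$ gives nested brackets $(u_i,v_i)$ and
  rationals $s_i$ with $u_i<s_i<v_i$ and
  $v_i-u_i\leq([b]_1-[a]_1+2)(\frac23)^i$.  This bound supplies a
  modulus for $(s_i)$, so its limit $x\in[a,b]$ has a locator by
  Theorem~\ref{thm:main}.  Both $(u_i)$ and $(v_i)$ converge to $x$, so
  continuity gives $f(x)\leq0\leq f(x)$.
\end{proof}

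\section{Closing remarks}

The freedom of a locator is confined to intervals that contain the real
in question, and among disjoint intervals there is at most one of
these.  That is why a fixed grid has a unique switching point, and why
the existence of bounds is enough to compute it.  Once the rounding
error is small enough, the redundancy of signed digits absorbs any
disagreement between different grids.

Lemma~\ref{lem:round} and Theorem~\ref{thm:main} start from a given $x$
and never form a new limit, so they hold verbatim in any Archimedean
ordered field.  We have not formalized the proofs.

\end{document}
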